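\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\del}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\we}{\wedge}
\newcommand{\sm}{\setminus}
\newcommand{\nn}{\mathbf n}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
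\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}

\title[Sharp estimates for $\overline\partial$ on domains of finite type]{Sharp Sobolev and H\"older estimates for the $\overline\partial$ equation on pseudoconvex domains of finite type in $\mathbb C^2$ and of small Levi corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a bounded pseudoconvex domain of finite type $m$ in $\mathbb C^2$ with $C^m$ boundary, we construct one integral homotopy formula for $\overline\partial$ that gains exactly $1/m$ derivative in the Sobolev and H\"older--Zygmund spaces of every real order. This answers a question of Z.~Shi. For all $0<p\le r\le\infty$, the solution operator maps a Triebel--Lizorkin space of integrability $p$ into one of integrability $r$ whenever the equation is solvable between these spaces, and we determine when this happens. The gain $1/m$ is also proved for $(0,q)$ forms in $\mathbb C^n$ when the Levi form has at most $q$ zero eigenvalues. The kernels are built from plurisubharmonic peak functions and the Ohsawa--Takegoshi theorem, one dyadic scale at a time.
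\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result is the following.

\begin{thm}\label{Thm::C2}
Let $D\subset\C^2$ be a bounded pseudoconvex domain with $C^m$ boundary and of finite type $m$. There are linear integral operators $\Hc_i:\Ss'_{(0,i)}(D)\to\Ss'_{(0,i-1)}(D)$, $i=1,2$, with the following properties.
\begin{enumerate}[(i)]
\item $f=\db\Hc_1f+\Hc_2\db f$ for all $f\in\Ss'_{(0,1)}(D)$, and $f=\db\Hc_2f$ for all $f\in\Ss'_{(0,2)}(D)$.
\item For all $s\in\R$ and $1<p<\infty$, the maps
\[
\Hc_1:H^{s,p}_{(0,1)}(D)\to H^{s+\frac1m,p}(D),\qquad \Hc_1:\Lambda^s_{(0,1)}(D)\to\Lambda^{s+\frac1m}(D)
\]
are bounded, and $\Hc_2$ gains one derivative in these spaces.
\item For $0<p\le r\le\infty$ put
\[
\kappa(p,r)=\Bigl(\frac2r+2\Bigl(1-\frac1p\Bigr)_+-1\Bigr)_+,\qquad
\gamma(p,r)=1-4\Bigl(\frac1p-\frac1r\Bigr)-\Bigl(1-\frac1m\Bigr)\kappa(p,r).
\]
Call $(p,r)$ critical if $p\le1$ and $r=2$, or if $(p,r)=(2,\infty)$. Let $(p,p_1)$ and $(r,r_1)$ be admissible and let $s,t\in\R$. Then $\Hc_1:\Fs^s_{pp_1}(D)\to\Fs^t_{rr_1}(D)$ is bounded provided that
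\begin{equation}\label{range}
t\le s+\gamma(p,r),\quad\text{with strict inequality if $(p,r)$ is critical.}
\end{equation}
\item If \eqref{range} fails, then there is a $\db$-closed $(0,1)$ form $f\in\Fs^s_{pp_1}(D)$ for which $\db u=f$ has no solution $u\in\Fs^t_{rr_1}(D)$.
\end{enumerate}
Here $\Ss'(D)$ is the space of extendible distributions, and $H^{s,p}$, $\Lambda^s$, $\Fs^s_{pp_1}$ are the Sobolev, H\"older--Zygmund and Triebel--Lizorkin spaces (Definition~\ref{Def::F}). The type of a $C^m$ boundary is given in Definition~\ref{Def::type}.
\end{thm}

We have $\gamma(p,p)=1/m$ for $1\le p\le\infty$. Part (iii) also contains the estimates $L^\infty\to\Lambda^{1/m}$ and $L^p\to L^r$, where $1<p<2m+2$ and $\frac1r=\frac1p-\frac1{2m+2}$. In higher dimensions we prove the next theorem.

\begin{thm}\label{Thm::Cn}
Let $1\le q\le n-1$ and $m\ge2$, and let $D\subset\C^n$ be a bounded pseudoconvex domain with $C^m$ boundary. Suppose that at every boundary point the Levi form has at most $q$ zero eigenvalues and the $q$-type is at most $m$. There are linear operators $\Hc_l:\Ss'_{(0,l)}(D)\to\Ss'_{(0,l-1)}(D)$, $q\le l\le n$, with the following properties (we set $\Hc_{n+1}=0$).
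\begin{enumerate}[(i)]
\item $f=\db\Hc_lf+\Hc_{l+1}\db f$ for all $f\in\Ss'_{(0,l)}(D)$.
\item For $s\in\R$ and admissible $(p,p_1)$ with $1\le p\le\infty$, the map $\Hc_l:\Fs^s_{pp_1}(D)\to\Fs^{s+\epsilon_l}_{pp_1}(D)$ is bounded, where $\epsilon_q=\frac1m$, $\epsilon_l=\frac12$ for $q<l<n$, and $\epsilon_n=1$.
\item If $D$ has $q$-type $m$, $s>0$ and $t>s+\frac1m$, then there is a $\db$-closed $(0,q)$ form $f\in\Lambda^s(D)$ for which $\db u=f$ has no solution $u\in\Lambda^t(D)$.
\end{enumerate}
\end{thm}

For $q=n-1$ the hypothesis on the eigenvalues is empty, so the theorem applies to $(0,n-1)$ forms on every pseudoconvex domain of finite Bloom--Graham type. For $q=1$ it gives a homotopy formula in all positive degrees on finite type domains of Levi corank at most one. In that case a second zero eigenvalue cannot be allowed. Du \cite{Du26} has found, for each $n\ge3$, a real analytic pseudoconvex domain of finite type and a bounded closed $(0,1)$ form on it with no bounded solution, and his domains have Levi corank at most two.

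Earlier work on this problem uses either the $\db$-Neumann problem or integral formulas. Finite type in $\C^2$ goes back to Kohn's study of subellipticity \cite{Koh72}. For $C^\infty$ boundaries, Fefferman--Kohn \cite{FK88} and Chang--Nagel--Stein \cite{CNS92} showed that the canonical solution gains $1/m$ derivative in H\"older spaces of positive order. The second paper also proves maximal estimates in $L^p$ Sobolev spaces of nonnegative order. Thus the exponent $1/m$ itself is classical for smooth boundaries and sufficiently regular data. In higher dimensions, again for smooth boundaries, there are the H\"older estimates of Fefferman--Kohn--Machedon \cite{FKM90} for diagonalizable Levi forms and the parametrix of Koenig \cite{Koe04} for comparable eigenvalues.

Integral formulas need less regularity of the boundary and of the data. On strictly pseudoconvex domains with $C^2$ boundary, homotopy operators that gain $1/2$ derivative were constructed by Gong \cite{Gon19} and Shi--Yao \cite{SY21}. Yao \cite{Yao25} obtained this gain for all $s\in\R$ and $1\le p\le\infty$, and showed that it can fail for $p<1$. His theorem contains parts (i) and (ii) of Theorem~\ref{Thm::C2} for $m=2$. For smooth convex domains of finite type we refer to \cite{DFF99} and \cite{Yao24}. All these constructions use holomorphic support functions, which a general domain of finite type does not possess.

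Building on work of Forn\ae ss \cite{For86} and Catlin \cite{Cat89}, Range \cite{Ran90} produced kernels in $\C^2$ by means of Skoda's division theorem, with an arbitrarily small loss in the H\"older exponent. The closest predecessor of Theorem~\ref{Thm::C2} is due to Shi \cite{Shi24}. For a $C^\infty$ boundary and each $\eta>0$, he constructs homotopy operators, depending on $\eta$, that gain $\frac1m-\eta$ derivative on $H^{s,p}$ for $s>1/p$ and on $\Lambda^s$ for $s>0$. He asks \cite[Question 1.2]{Shi24} whether an integral operator can achieve $\eta=0$. Theorem~\ref{Thm::C2}~(ii) gives a positive answer, without restriction on $s$ and with only as many boundary derivatives as are used to define the type.

We describe the proof in $\C^2$. In place of a division problem we solve an extension problem. On a complex line transversal to $bD$ we split the Cauchy kernel into dyadic pieces that are holomorphic on the side of $D$ and decay rapidly. We extend each piece off the line by the Ohsawa--Takegoshi theorem, using a rescaled plurisubharmonic peak function as the weight. The extension decays faster than any power of the rescaled nonisotropic distance, with constants independent of the scale, and therefore no derivative is lost. A piece of scale $\del$ is smooth at scale $\del$ in both variables even if $bD$ is not smooth, and this gives estimates of all orders. The resulting operator is
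\begin{equation}\label{H1_form}
\Hc_1f(z)=\Bc\Ec f(z)+\int_{\C^2\sm D}K(z,\cdot)\,[\db,\Ec]f.
\end{equation}
Here $\Bc$ is the Bochner--Martinelli--Koppelman operator, $\Ec$ is Rychkov's extension operator, $K\in C^\infty(D\times\C^2)$, and the integral is the pairing with a distribution supported in $\C^2\sm D$.

Several ingredients are taken from the literature. The commutator in \eqref{H1_form} comes from Peters \cite{Pet91} and Gong \cite{Gon19}, and its combination with Rychkov's operator from \cite{SY21}. Our coordinates are versions of those of Catlin \cite{Cat89} and Cho \cite{Cho94}, and the scaling argument is of the kind used by Bedford--Pinchuk \cite{BP91}. Summing bumps over scales to obtain a peak function follows Forn\ae ss--Sibony \cite{FS89}. The treatment of the strictly pseudoconvex directions is a variant of the weighted formulas of Berndtsson--Andersson \cite{BA82}. The passage from a parametrix to a homotopy formula is as in \cite[Section 2]{Yao25}.

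We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the points, scales and functions involved, and $a\approx b$ if also $b\lesssim a$. We put $a_+=\max(a,0)$ and $\nn=(0,\dots,0,1)\in\C^n$. A form belongs to a function space if its coefficients do. The symbol $\partial^\alpha$ denotes a real derivative of order $|\alpha|$.

\section{Function spaces}

This section collects the facts on function spaces that we need. It ends with a lemma that reduces our estimates to estimates for matrices.

\begin{defn}\label{Def::F}
A pair $(p,p_1)$ is \emph{admissible} if $0<p<\infty$ and $0<p_1\le\infty$, or if $p=p_1=\infty$. Let $(\lambda_j)_{j\ge0}$ be a standard inhomogeneous Littlewood--Paley family on $\C^n=\R^{2n}$. For $s\in\R$, the space $\Fs^s_{pp_1}(\C^n)$ consists of the tempered distributions $f$ for which $\|(2^{js}\lambda_j*f)_j\|_{L^p(\ell^{p_1})}$ is finite. For an open set $\Omega$, the spaces $\Ss'(\Omega)$ and $\Fs^s_{pp_1}(\Omega)$ consist of restrictions to $\Omega$, the latter with the quotient quasi-norm. We put $H^{s,p}=\Fs^s_{p2}$ for $1<p<\infty$, and $\Lambda^s=\Fs^s_{\infty\infty}$.
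\end{defn}

The following facts can be found in \cite{Tri83,Tri92}. The space $H^{s,p}$ is the Bessel potential space, and $\Lambda^s$ is the classical H\"older--Zygmund space if $s>0$. All the spaces are preserved by smooth cutoffs and, locally, by diffeomorphisms. A Fourier multiplier that is a symbol of order $-1$ maps $\Fs^s_{pp_1}$ to $\Fs^{s+1}_{pp_1}$. For admissible indices,
\begin{equation}\label{embed}
\Fs^s_{pp_1}\subset\Fs^s_{p\infty}\subset\Fs^t_{pp_2}\quad(t<s),\qquad
\Fs^s_{p\infty}\subset\Fs^{s-2n(1/p-1/r)}_{rr_1}\quad(p<r).
\end{equation}
On a bounded Lipschitz domain $D$ one has $\Fs^s_{pp_1}(D)\subset\Fs^t_{rr_1}(D)$ for arbitrary $p,r$ once $s-t$ is large enough. The union of the spaces $H^{s,2}(D)$ is $\Ss'(D)$, and their intersection is $C^\infty(\ov D)$.

\begin{prop}[Rychkov \cite{Ryc99}]\label{Prop::Ryc}
For a bounded Lipschitz domain $D$ there is a linear extension operator $\Ec:\Ss'(D)\to\Ss'(\C^n)$ that is bounded from $\Fs^s_{pp_1}(D)$ to $\Fs^s_{pp_1}(\C^n)$ for all $s\in\R$ and all admissible $(p,p_1)$.
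\end{prop}

Let $M>2n$ be an integer. We call $\psi\in C_c^\infty(\C^n)$ an \emph{$M$-bump at $(\xi,\del)$} if
\[
|\partial^\alpha\psi(z)|\le\del^{-|\alpha|}(1+|z-\xi|/\del)^{-2M},\qquad|\alpha|\le M.
\]
We call it an \emph{$M$-molecule} if in addition its moments of order at most $M$ vanish.

\begin{prop}[{Frazier--Jawerth \cite[Theorems 3.5, 3.7 and \S\S5, 12]{FJ90}}]\label{Prop::FJ}
Let $s\in\R$, let $(p,p_1)$ be admissible, and let $M$ be sufficiently large. For each dyadic cube $I$ with center $\xi_I$ and side $\del_I\le\frac12$, let $\psi_I$ be an $M$-molecule at $(\xi_I,\del_I)$. Then
\[
\Bigl\|\sum_Ic_I\psi_I\Bigr\|_{\Fs^s_{pp_1}}\lesssim\bigl\|(\del_I^{-s}c_I\mathbf 1_I)_I\bigr\|_{L^p(\ell^{p_1})},\qquad
\bigl\|(\del_I^{-s-2n}\langle g,\psi_I\rangle\mathbf 1_I)_I\bigr\|_{L^p(\ell^{p_1})}\lesssim\|g\|_{\Fs^s_{pp_1}},
\]
where the series converges in $\Ss'(\C^n)$.
\end{prop}

Near a boundary the moment conditions and the third index can be dropped. Write $\hat z=(z_1,\dots,z_{n-1},\IM z_n)\in\R^{2n-1}$, and let
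\begin{equation}\label{rho}
\rho(z)=\RE z_n-\phi(\hat z),\qquad|\nabla\phi|\le\tfrac12.
\end{equation}
For $\del\in\{2^{-j}:j\ge1\}$ and $\nu\in\Z[i]^{n-1}\times\Z=\Z^{2n-1}$, let $\xi_{\del\nu}$ be the point of $\{\rho=0\}$ with $\hat\xi_{\del\nu}=\del\nu$. The balls $B^\pm_{\del\nu}=B(\xi_{\del\nu}\pm3\del\nn,\del)$ are relatively compact in $\{\pm\rho>0\}$.

\begin{lemma}\label{Lem::bump}
Let $s,p,p_1,M$ be as in Proposition~\ref{Prop::FJ}, and let $\psi_{\del\nu}$ be $M$-bumps at $(\xi_{\del\nu},\del)$. The $\ell^p$ norms below are taken over all $(\del,\nu)$.
\begin{enumerate}[(i)]
\item If $\supp g\subset\{\rho\ge0\}$, or if all the $\psi_{\del\nu}$ are $M$-molecules, then
\[
\bigl\|\del^{-s+2n/p-2n}\langle g,\psi_{\del\nu}\rangle\bigr\|_{\ell^p}\lesssim\|g\|_{\Fs^s_{p\infty}(\C^n)}.
\]
\item If the open set $\Omega$ is disjoint from $B^+_{\del\nu}$ whenever $c_{\del\nu}\ne0$, then
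\[
\Bigl\|\sum c_{\del\nu}\psi_{\del\nu}\Bigr\|_{\Fs^s_{pp_1}(\Omega)}\lesssim\bigl\|\del^{-s+2n/p}c_{\del\nu}\bigr\|_{\ell^p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_{\del\nu}$ be the half-open dyadic cube of side $\del$ that contains $\xi_{\del\nu}+4n\del\nn$. These cubes are distinct, and $2n\del\le\rho\le6n\del$ on $I_{\del\nu}$. Hence they have bounded overlap, and for sequences supported on them
\[
\|(c_I\mathbf 1_I)_I\|_{L^p(\ell^{p_1})}\approx\|\del_I^{2n/p}c_I\|_{\ell^p}.
\]
Fix test functions in the unit ball that are dual to the monomials of degree at most $M$. Rescale them to $B^-_{\del\nu}$ in case (i) and to $B^+_{\del\nu}$ in case (ii). Subtracting a linear combination of them from $\psi_{\del\nu}$, we obtain a function whose moments of order at most $M$ vanish. The coefficients are bounded because $M>2n$, so this function is a bounded multiple of an $M$-molecule for $I_{\del\nu}$. The correction does not change the pairing in (i) or the restriction to $\Omega$ in (ii). Now apply Proposition~\ref{Prop::FJ}.
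\end{proof}

\section{Construction of the kernels}\label{Sec::kernels}

\begin{defn}\label{Def::type}
Let $bD$ be of class $C^m$, where $m\ge2$ is an integer. The \emph{$q$-type} at $\xi\in bD$ is \emph{at most $m$} if there is no $q$-dimensional complex submanifold $X$ through $\xi$ along which a defining function is $o(|z-\xi|^m)$. The domain \emph{has $q$-type $m$} if this holds at every boundary point and, for some $\xi$ and some such submanifold $X$, the defining function is $O(|z-\xi|^m)$ along $X$. In $\C^2$, finite type $m$ means $1$-type $m$. For smooth boundaries in $\C^2$ this is the usual notion.
\end{defn}

In this section $D$ satisfies the hypotheses of Theorem~\ref{Thm::Cn}. Put $k=n-1-q$ and write
\[
z=(z',z'',z_n)\in\C^q\times\C^k\times\C,\qquad\tilde z=(z',z'').
\]
In the setting of Theorem~\ref{Thm::C2} we have $k=0$, and everything that refers to $z''$ is absent.

Fix a boundary point and choose unitary coordinates centered there such that $D=\{\rho<0\}$ near $0$. Here $\rho$ is as in \eqref{rho}, with $\phi\in C^m_c(\R^{2n-1})$, $\phi(0)=0$ and $d\phi(0)=0$. We arrange that the Levi form $\Lc_0$ at $0$ is positive definite on the $z''$-subspace. Subscripts on $\rho$ denote derivatives with respect to the $z_j$. The point $\xi$ ranges over a small compact neighborhood of $0$ in $bD$.

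\subsection{Coordinates and scaling}
Take the holomorphic part of the Taylor polynomial of degree $m$ of $x\mapsto\rho(\xi+x)$. Near $0$ its zero set is a graph over $\tilde x$. Let $B_\xi(\tilde x)$ be the Taylor polynomial of degree $m$ of the graphing function. Then
\[
r_\xi(\tilde x)=\rho\bigl(\xi+(\tilde x,B_\xi(\tilde x))\bigr)
\]
has no pure (holomorphic or antiholomorphic) Taylor terms of degree at most $m$.

Next take the holomorphic parts of the Taylor polynomials of degree $m-1$ of $\partial r_\xi/\partial\ov x_b$, $q<b<n$. They vanish at $0$. Their Jacobian with respect to $x''$ is the matrix of a Hermitian form $\Lc_\xi$ close to $\Lc_0$, so their common zero set is a graph over $x'$. Let $A_\xi(x')$ be the Taylor polynomial of degree $m-1$ of the graphing map. The coefficients of degree $j$ of $B_\xi$ and $A_\xi$ are smooth functions of the derivatives of $\rho$ at $\xi$ of order at most $j$ and $j+1$, respectively. Put
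\[
Z=x''-A_\xi(x'),\qquad W=2\rho_n(\xi)\bigl(x_n-B_\xi(\tilde x)\bigr).
\]
The map $x\mapsto(x',Z,W)$ is a polynomial automorphism. In these coordinates the Taylor polynomial of degree $m$ of $\rho(\xi+x)$ is
\begin{equation}\label{normal}
\RE W+P_\xi(x')+\RE\bigl(Z\cdot R_\xi(x')\bigr)+\Lc_\xi(Z)+\cdots.
\end{equation}
Each omitted monomial either contains $W$ or $\ov W$ and has degree at least $2$, or is at least quadratic in $(Z,\ov Z)$ and has degree at least $3$. By the choice of $B_\xi$ and $A_\xi$, the polynomials $P_\xi$ and $R_\xi$ contain only \emph{mixed} monomials $(x')^\alpha(\ov x')^\beta$ with $\alpha,\beta\ne0$.

The type hypothesis, applied to the manifold $\{Z=0,W=0\}$, gives $P_0\not\equiv0$. After a unitary change of $z'$ we may assume that $P_0$ does not vanish identically on the $x_q$-axis. We now restrict to the subspace
\[
\Pi=\{x_1=\dots=x_{q-1}=0\}
\]
and regard $P_\xi$ and $R_\xi$ as polynomials in $x_q,\ov x_q$. Let $\|\cdot\|$ be the sum of the moduli of the coefficients, and put
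\[
J_\xi(\tau)=\|P_\xi(\tau\,\cdot)\|+\|R_\xi(\tau\,\cdot)\|^2,\qquad\tau\ge0.
\]
The coefficients are continuous in $\xi$, so
\begin{equation}\label{J}
\tau^m\lesssim J_\xi(\tau)\lesssim\tau^2\quad(\tau\le1),\qquad L^2J_\xi(\tau)\le J_\xi(L\tau)\le L^{2m}J_\xi(\tau)\quad(L\ge1).
\end{equation}
For small $\sigma>0$ define $\tau=\tau(\xi,\sigma)$ by $J_\xi(\tau)=\sigma$. Then $\sigma^{1/2}\lesssim\tau\lesssim\sigma^{1/m}$. On $\Pi$ we introduce the scaled coordinates and functions
\[
Y^\sigma=(Y_1,Y_2,Y_3)=\Bigl(\frac{x_q}\tau,\frac Z{\sigma^{1/2}},\frac W\sigma\Bigr),\qquad
\rho^\sigma(Y^\sigma)=\frac{\rho(\xi+x)}\sigma,\qquad P^\sigma=\frac{P_\xi(\tau\,\cdot)}\sigma .
\]

\begin{lemma}\label{Lem::scaling}
As $\sigma\to0$, the difference $\rho^\sigma-[\RE Y_3+P^\sigma(Y_1)+\Lc_\xi(Y_2)]$ tends to $0$ in $C^2$ on bounded sets, uniformly in $\xi$. There is $c_0\in(0,1]$ such that, for all $\xi$ and all small $\sigma$, the mean of $P^\sigma$ over the unit circle is at least $c_0$.
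\end{lemma}

\begin{proof}
After scaling, the monomials omitted in \eqref{normal} have coefficients $O(\tau)$. The $m$-th derivatives of $\rho$ are uniformly continuous, so the Taylor remainder contributes $o(\tau^m)/\sigma=o(1)$ in $C^2$. Hence
\[
\rho^\sigma=\RE Y_3+P^\sigma(Y_1)+\RE\bigl(Y_2\cdot R^\sigma(Y_1)\bigr)+\Lc_\xi(Y_2)+o(1),
\]
where $R^\sigma=\sigma^{-1/2}R_\xi(\tau\,\cdot)$ and $\|P^\sigma\|+\|R^\sigma\|^2=1$.

Let $(P,R,\Lc)$ be any limit of $(P^\sigma,R^\sigma,\Lc_\xi)$ along a sequence of pairs $(\xi,\sigma)$ with $\sigma\to0$. Levi pseudoconvexity passes to the limit hypersurface. This means that $P(Y_1)+\RE(Y_2\cdot R(Y_1))+\Lc(Y_2)$ is plurisubharmonic. Its Laplacian in $Y_1$ is nonnegative and affine in $Y_2$, so $R$ is harmonic. Since $R$ has only mixed monomials, $R=0$. Thus $P$ is a nonzero subharmonic polynomial with only mixed monomials. It vanishes at $0$ and is not harmonic, so its mean over the unit circle is positive. Both assertions follow by compactness.
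\end{proof}

\subsection{A plurisubharmonic peak function}
Put $C_0=n+4$. For small $r_0$ and $\del$ define
\[
\Omega_{\xi,\del}=\{x\in\Pi:|x|<r_0,\ \rho(\xi+x)<C_0\del\},\qquad
d(x)=d_{\xi,\del}(x)=\del+J_\xi(|x_q|)+|Z|^2+|W|.
\]
The set $\Omega_{\xi,\del}$ is pseudoconvex, because it is the intersection of $\Pi$, a ball, and a translate of $D$. If $\sigma=d(x)$, then each of the three components of $Y^\sigma(x)$ has modulus at most $1$. Therefore Lemma~\ref{Lem::scaling} and \eqref{J} give, for $x\in\Pi$ with $|x|<r_0$,
\begin{equation}\label{d}
|\rho(\xi+x)|+|x|^m\lesssim d(x),\qquad1+|Y^\del|\lesssim d/\del\lesssim(1+|Y^\del|)^{2m}.
\end{equation}

\begin{lemma}\label{Lem::peak}
There are $\ve\in(0,\frac18]$ and $r_0,C>0$ such that, for all $\xi$ and all small $\del$, there is a plurisubharmonic function $\Psi$ on $\Omega_{\xi,\del}$ with
\[
-C(d/\del)^\ve\le\Psi\le-(d/\del)^\ve.
\]
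\end{lemma}

\begin{proof}
We first construct a bump at each scale $\sigma$. Put $c=c_0/7$. Let $h$ be the harmonic polynomial that equals $P^\sigma$ on the unit circle. Then $\|h\|\le1$ and $h(0)\ge7c$. On the box $\{|Y_1|\le1,\ |Y_2|\le L',\ |Y_3|\le L\}$ consider the pluriharmonic function
\[
v=\RE Y_3+h(Y_1)+\frac{\RE(Y_3^2)}{4L}.
\]
We choose $L$ large, then $L'$ large, and then $\sigma_*$ small. By Lemma~\ref{Lem::scaling}, for $\sigma\le\sigma_*$ the points of the box with $\rho^\sigma<c$ satisfy
\[
\RE Y_3+P^\sigma(Y_1)+\Lc_\xi(Y_2)\le2c.
\]
No such point has $|Y_2|=L'$. If such a point has $|Y_1|=1$, then $a=\RE Y_3+h(Y_1)$ satisfies $a\le2c$ and $|a|\le2L$, so
\[
v\le a+\frac{2a^2+2}{4L}\le a+|a|+\frac1{2L}\le5c.
\]
If it has $|Y_3|=L$, then $\RE Y_3\le2$ and $\RE(Y_3^2)=2(\RE Y_3)^2-L^2$, so
\[
v\le\RE Y_3+\tfrac12|\RE Y_3|+1-\tfrac L4\le4-\tfrac L4<0.
\]
Hence $u_\sigma=\max(v-6c,0)$, extended by zero outside the box, is plurisubharmonic on $\{x\in\Pi:\rho(\xi+x)<c\sigma\}$. It satisfies $c\le u_\sigma(0)\le1$. By \eqref{J} there is $C_1\ge1$ such that, for $\del\le\sigma\le\sigma_*$,
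\begin{equation}\label{u_sigma}
|u_\sigma-u_\sigma(0)|\lesssim\min(1,|Y^\sigma|)\lesssim(d/\sigma)^{\frac1{2m}},\qquad u_\sigma=0\ \text{ where }d>C_1\sigma.
\end{equation}

Take $r_0$ and $\del$ so small that $d\le\sigma_*$ for $|x|<r_0$. Let $\sigma_i=2^iC_0\del/c$ for $i\ge0$. For $0<\ve\le\frac1{4m}$ the function
\[
\Psi_0=\sum_{\sigma_i\le\sigma_*}(\sigma_i/\del)^\ve\bigl(u_{\sigma_i}-u_{\sigma_i}(0)\bigr)
\]
is plurisubharmonic on $\Omega_{\xi,\del}$. By \eqref{u_sigma}, the terms with $\sigma_i\ge d/C_1$ have total modulus at most $C_2(d/\del)^\ve$, where $C_2$ does not depend on $\ve$. Each of the other terms equals $-(\sigma_i/\del)^\ve u_{\sigma_i}(0)$, and
\[
\frac{(d/(C_1\del))^\ve-(C_0/c)^\ve}{2^\ve-1}\le\sum_{\sigma_i<d/C_1}(\sigma_i/\del)^\ve\le\frac{(2d/\del)^\ve}{2^\ve-1}.
\]
Fix $\ve$ so small that $c\,C_1^{-\ve}/(2^\ve-1)\ge C_2+1$. Then $-C(d/\del)^\ve\le\Psi_0\le C-(d/\del)^\ve$. Since $d\ge\del$, we may take $\Psi=\Psi_0-C$.
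\end{proof}

\subsection{Holomorphic extension of the dyadic pieces}
The slices $z'=\text{const}$ are strictly pseudoconvex near $0$, and on them we use a Levi polynomial. Put
\[
Q=(\rho_b/\rho_n)_{q<b<n},\qquad S(x,\lambda)=x_n+\lambda\cdot x''+\sum_{q<b,c<n}\rho_{bc}(0)x_bx_c\quad(\lambda\in\C^k).
\]
Note that $Q(\zeta)$ is a $C^1$ function of $\hat\zeta$ and $Q(0)=0$.

\begin{lemma}\label{Lem::S}
Let $\zeta,x,\del$ be sufficiently small. Suppose that $x'=0$, $|\lambda-Q(\zeta)|\le2\del^{2/3}$ and $\rho(\zeta+x)-\rho(\zeta)\le C_0\del$. Then $S=S(x,\lambda)$ satisfies
\[
\RE S\le\tfrac14|S|+2C_0\del,\qquad|x''|^2+|x_n+Q(\zeta)\cdot x''|+|\rho(\zeta+x)-\rho(\zeta)|\lesssim\del+|S|.
\]
\end{lemma}

\begin{proof}
As $\zeta,x\to0$, Taylor's formula gives
\[
\rho(\zeta+x)-\rho(\zeta)=\RE\Bigl[2\rho_n(\zeta)(x_n+Q(\zeta)\cdot x'')+\sum\rho_{bc}(0)x_bx_c\Bigr]+\Lc_0(x'')+o(|x''|^2)+O(|x_n||x|).
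\]
If also $\del\to0$, then $2\rho_n(\zeta)=1+o(1)$, $|x_n|\le|S|+o(|x''|)$ and $\del^{2/3}|x''|=o(\del+|x''|^2)$. Hence
\[
\rho(\zeta+x)-\rho(\zeta)=\RE S+\Lc_0(x'')+o(\del+|S|+|x''|^2).
\]
In particular $\RE S+\frac12\Lc_0(x'')\le\frac14|S|+2C_0\del$. All the assertions follow from the last two relations and the definition of $S$.
\end{proof}

We next define the pieces of the Cauchy kernel. Let $\Sigma\subset\C$ be the closed $1$-neighborhood of the ray $[20C_0,\infty)$. Let $\chi_\Sigma$ be a smooth function with bounded derivatives that vanishes near the ray and equals $1$ off $\Sigma$. With the principal branch of the root, put
\[
v(w)=\chi_\Sigma(w)\exp\Bigl(1-\Bigl(1-\frac w{20C_0}\Bigr)^{1/4}\Bigr),\qquad
e(w)=\frac{v(w)-v(2w)}{\pi w},\qquad\vartheta(w)=-\frac1{\pi w}\frac{\partial v}{\partial\ov w}.
\]
These functions are smooth, and they and all their derivatives are $O(\exp(-c|w|^{1/4}))$ for some $c>0$. Moreover,
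\begin{equation}\label{e}
\supp\vartheta\subset\Sigma,\qquad\int_\C\vartheta=v(0)=1,\qquad\frac{\partial e}{\partial\ov w}=4\vartheta(2w)-\vartheta(w).
\end{equation}
In particular $e$ is holomorphic near $\{\RE w\le\frac14|w|+2C_0\}$. Put $e_\del(w)=\del^{-1}e(w/\del)$ and $e_\del^{(j)}=\partial_w^je_\del$. Then $e_\del$ is holomorphic near every value of $S$ that occurs in Lemma~\ref{Lem::S}.

We use the following form of the Ohsawa--Takegoshi theorem \cite{OT87}.

\begin{prop}[Ohsawa \cite{Ohs88}]\label{Prop::OT}
Let $\Omega\subset\C^N$ be a pseudoconvex open set, let $\Psi$ be plurisubharmonic on $\Omega$, and let $\Omega'=\Omega\cap\{Y_1=0\}$. Every holomorphic function $f$ on $\Omega'$ for which the right side below is finite has a holomorphic extension $F$ to $\Omega$ with
\[
\int_\Omega\frac{|F|^2e^{-\Psi}}{(1+|Y_1|^2)^2}\le C\int_{\Omega'}|f|^2e^{-\Psi}.
\]
The constant $C$ does not depend on $\Omega$, $\Psi$ or $f$.
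\end{prop}

\begin{prop}\label{Prop::ext}
For all $\xi$ and all small $\del$ there is a holomorphic function $h_{\xi,\del}(x,\lambda)$ on $\Omega_{\xi,\del}\times\{|\lambda-Q(\xi)|<2\del^{2/3}\}$ that equals $e_\del^{(k)}(S(x,\lambda))$ when $x_q=0$. For all $\alpha$ and $N$ it satisfies
\[
|\partial^\alpha_{x,\lambda}h_{\xi,\del}(x,\lambda)|\le C_{\alpha,N}\,\del^{-k-1-|\alpha|}\bigl(\del/d(x)\bigr)^N
\]
whenever $|x|<r_0/2$, $\rho(\xi+x)<(C_0-1)\del$ and $|\lambda-Q(\xi)|\le\del^{2/3}$.
\end{prop}

\begin{proof}
On $\{x_q=0\}$ we have $x'=0$, $Z=x''$ and $|W|\lesssim|x_n+Q(\xi)\cdot x''|+|x''|^2$. Lemma~\ref{Lem::S} therefore gives $d\lesssim\del+|S|$ there. It also shows that $f=\del^{k+1}e_\del^{(k)}(S)$ is holomorphic there. We obtain $|f|\lesssim\exp(-c(d/\del)^{1/4})$.

Use the coordinates $Y=Y^\del$ and $\del^{-2/3}(\lambda-Q(\xi))$, and the weight $\Psi$ of Lemma~\ref{Lem::peak}. Since $\ve<\frac14$, it follows from \eqref{d} that $\int|f|^2e^{-\Psi}\lesssim1$. Proposition~\ref{Prop::OT} and \eqref{d} give an extension $F$ with
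\[
\int|F|^2\exp\bigl(c(1+|Y|)^\ve\bigr)\lesssim1
\]
for some $c>0$. Put $h_{\xi,\del}=\del^{-k-1}F$.

Let $x$ be a point at which the estimate is claimed, and put $\sigma=d(x)$. The coordinates $Y^\sigma$ are obtained from $Y^\del$ by multiplying by factors at most $1$. So the unit ball about $Y^\del(x)$ lies in $\{|Y^\sigma|\le3\}$, and by Lemma~\ref{Lem::scaling} the gradient of $\rho^\del$ is $O(\sigma/\del)$ on it. Consequently a ball about $Y^\del(x)$ of radius $c'\del/d(x)$ lies in $\Omega_{\xi,\del}$. By the Cauchy estimates on this ball and \eqref{d}, every derivative of $F$ in the scaled coordinates is $O((\del/d(x))^N)$ for every $N$. Finally, the scaled coordinates are polynomials in $(x,\lambda)$ whose derivatives are all $O(\del^{-1})$.
\end{proof}

\subsection{The kernels}
Let $\eta\ge0$ be a radial test function in the unit ball of $\C^{n-1}$ with integral $1$, and put $\eta_\del=\del^{2-2n}\eta(\cdot/\del)$. The function $\eta_{1/2}-\eta$ is radial and has integral zero, so its Newtonian potential is supported in the unit ball. From the first derivatives of this potential we obtain a smooth $(0,n-2)$ form $\beta$, supported in the unit ball, with $\db\beta=(\eta_{1/2}-\eta)\,d\ov x_1\we\dots\we d\ov x_{n-1}$. Put
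\[
F_1=(-1)^{n-1}\eta(\tilde x)e(x_n)\,d\ov x_1\we\dots\we d\ov x_{n-1}+4\vartheta(2x_n)\,\beta(\tilde x)\we d\ov x_n.
\]
Let $F_\del$ be obtained by replacing each coefficient $a(x)$ of $F_1$ by $\del^{1-2n}a(x/\del)$. With $d\ov x=d\ov x_1\we\dots\we d\ov x_n$, we get from \eqref{e}
\begin{equation}\label{dbF}
\db F_\del=(\psi_{\del/2}-\psi_\del)\,d\ov x,\qquad\psi_\del(x)=\del^{-2n}\eta(\tilde x/\del)\vartheta(x_n/\del).
\end{equation}

From now on $x=z-\zeta$. Forms in $x$ are pulled back to the product space, where $\db=\db_z+\db_\zeta$. For $\zeta$ near $0$, let $\xi$ be the boundary point with $\hat\xi=\hat\zeta$. Let $A^\flat_\zeta$ be $A_\xi$ without its terms of degree $m-1$, and let $B^\flat_\zeta$ be $B_\xi$ without its terms of degree $m$. The remaining coefficients are $C^1$ functions of $\zeta$. Hence
\[
\Gamma_\del(z,\zeta)=\del+|\rho(z)|+|\rho(\zeta)|+|x|^m+|x''-A^\flat_\zeta(x')|^2+|x_n-B^\flat_\zeta(\tilde x)|
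\]
is Lipschitz near $(0,0)$, uniformly in $\del$. We also fix a smooth partition of unity $\chi_\nu(\zeta)=\chi(\hat\zeta/\del-\nu)$, $\nu\in\Z^{2n-1}$, with $\supp\chi\subset[-1,1]^{2n-1}$.

\begin{prop}\label{Prop::K}
There are a ball $V$ centered at $0$ and a dyadic number $\del_0$ with the following property. For every dyadic $\del\le\del_0$ there are smooth $(0,n-2)$ forms $K_{\del,a}$, $q\le a\le n-1$, on
\[
\Nc_\del=\{(z,\zeta)\in V\times V:\rho(z)<\del,\ \rho(\zeta)>-\del\}
\]
such that:
\begin{enumerate}[(i)]
\item $F_\del-\sum_a\db K_{\del,a}$ has degree at most $q-1$ in $d\ov z$;
\item $K_{\del,a}$ has degree at most $a-1$ in $d\ov z$, and vanishes unless $|x_b|\le\del$ for all $b<a$;
\item for all $\alpha$ and $N$,
\[
|\partial^\alpha_{z,\zeta}K_{\del,a}|\le C_{\alpha,N}\frac{\del^{2-n-a-|\alpha|}}{\del+|x_a|}\Bigl(\frac\del{\Gamma_\del(z,\zeta)}\Bigr)^N.
\]
\end{enumerate}
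\end{prop}

\begin{proof}
We first work with currents on the larger set where $z,\zeta\in2V$, $\rho(z)<2\del$ and $\rho(\zeta)>-\del$. On this set
\begin{equation}\label{rho_diff}
\rho(z)-\rho(\zeta)<3\del,\qquad|\rho(z)|+|\rho(\zeta)|\lesssim\del+|\rho(z)-\rho(\zeta)|.
\end{equation}
Let $Q^\del$ be a mollification of $Q$ at scale $\del$. Then $|Q^\del-Q|\lesssim\del$, and $|\partial^\alpha Q^\del|\lesssim\del^{1-|\alpha|}$ for $\alpha\ne0$. Write $S=S(x,Q^\del(\zeta))$, so that $\db S=\sum_bx_b\,\db Q^\del_b$. By Lemma~\ref{Lem::S}, $e_\del$ is holomorphic near the values that $S$ takes on $\{x'=0\}$. Put
\[
\Delta_a=\db\frac1{\pi x_1}\we\dots\we\db\frac1{\pi x_a},\qquad
\Theta_a=(-\pi)^{a+1-n}\,\db Q^\del_{a+1}\we\dots\we\db Q^\del_{n-1},
\]
with $\Delta_0=\Theta_{n-1}=1$. Thus $\Delta_a$ is the Dirac mass in $(x_1,\dots,x_a)$ times $d\ov x_1\we\dots\we d\ov x_a$, and $\Theta_a$ contains no $d\ov z$. Define
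\begin{align*}
E_a&=e_\del^{(n-1-a)}(S)\,\Delta_a\we\Theta_a&&(q\le a<n),\\
U_a&=(-1)^{a-1}\frac{e_\del^{(n-1-a)}(S)}{\pi x_a}\,\Delta_{a-1}\we\Theta_a&&(q<a<n).
\end{align*}
These currents are supported in $\{x'=0\}$. In $\db S\we\Delta_{a-1}\we\Theta_a$ only the term $b=a$ survives, because $x_b\Delta_{a-1}=0$ for $b<a$ and $\db Q_b^\del\we\Theta_a=0$ for $b>a$. Therefore
\begin{equation}\label{telescope}
\db U_a=E_a+\pi^{-1}e_\del^{(n-a)}(S)\,\Delta_{a-1}\we\db Q_a^\del\we\Theta_a=E_a-E_{a-1}\qquad(q<a<n).
\end{equation}

For $a=q$ we use the extensions of Proposition~\ref{Prop::ext}:
\[
U_q=(-1)^{q-1}\frac{h}{\pi x_q}\,\Delta_{q-1}\we\Theta_q,\qquad
h=\sum_\nu\chi_\nu(\zeta)\,h_{\xi_{\del\nu},\del}\bigl((0,\dots,0,x_q,x'',x_n),Q^\del(\zeta)\bigr).
\]
If $\chi_\nu(\zeta)\ne0$, then $|\hat\zeta-\hat\xi_{\del\nu}|\le n\del$. Hence $|Q^\del(\zeta)-Q(\xi_{\del\nu})|\lesssim\del$, and \eqref{rho} gives
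\begin{equation}\label{transl}
\bigl|\rho(\xi_{\del\nu}+x)-(\rho(z)-\rho(\zeta))\bigr|\le n\del.
\end{equation}
So $\rho(\xi_{\del\nu}+x)<(C_0-1)\del$, and Proposition~\ref{Prop::ext} applies on the support $\{x\in\Pi\}$ of $\Delta_{q-1}$. The function $h$ is holomorphic in $z$ and equals $e_\del^{(k)}(S)$ when $x'=0$. Hence $\db U_q-E_q$ has degree at most $q-1$ in $d\ov z$.

Let $K_{\del,a}=(-1)^{n-1}\eta_\del*U_a$, where the convolution is in $\tilde z$. Then (ii) is clear. The first term of $F_\del$ is $(-1)^{n-1}\eta_\del*E_{n-1}$. The second term vanishes on $\Nc_\del$, because on its support $|\tilde x|\le\del$ and $2x_n/\del\in\Sigma$, which forces $\rho(z)-\rho(\zeta)>3\del$. Now (i) follows by summing \eqref{telescope}.

It remains to prove (iii). On $\{x'=0\}$ we have $x_n-B^\flat_\zeta(\tilde x)=x_n+Q(\zeta)\cdot x''+O(|x''|^2)$. Lemma~\ref{Lem::S} and \eqref{rho_diff} then give $\Gamma_\del\lesssim\del+|S|$.

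If $x\in\Pi$ and $\chi_\nu(\zeta)\neq0$, then $\Gamma_\del\lesssim d_{\xi_{\del\nu},\del}(x)$. For the first four terms of $\Gamma_\del$ this follows from \eqref{rho_diff}, \eqref{transl} and \eqref{d}. For the last two it follows from
\[
|A^\flat_\zeta(x')-A_{\xi_{\del\nu}}(x')|^2+|B^\flat_\zeta(\tilde x)-B_{\xi_{\del\nu}}(\tilde x)|\lesssim\del+|x|^{2m-2}+|x|^m\lesssim\del+|x|^m.
\]

Thus for every $a$ the current $U_a$ is the product of $x_a^{-1}\Delta_{a-1}$ and a smooth form. On the support of $\Delta_{a-1}$, the derivatives of order $j$ of this form are $O(\del^{a-n-j}(\del/\Gamma_\del)^N)$. Use $(x,\zeta)$ as coordinates, and let the derivatives in $\tilde x$ fall on $\eta_\del$. The convolution contributes a factor $\del^{-2(a-1)}(\del+|x_a|)^{-1}$, and $\Gamma_\del$ changes by a bounded factor under a shift of size $\del$. This proves (iii).
\end{proof}

\section{Estimates for the homotopy operators}

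Let $\Phi(z,\zeta)$ be a form in the differentials $d\ov z,d\ov\zeta$, and let $g$ be a compactly supported $(0,j)$ current. We put $\Phi[g]=\int_\zeta g(\zeta)\we\Phi$. Here $\int_\zeta$ sends $a\,d\ov z^I\we d\ov\zeta_1\we\dots\we d\ov\zeta_n$ to $(-1)^n(\int a\,dV(\zeta))\,d\ov z^I$ and annihilates terms of lower degree in $d\ov\zeta$. With this convention
\begin{equation}\label{stokes}
(\psi(x)\,d\ov x)[g]=\psi*g,\qquad\db(\Phi[g])=\Phi[\db g]+(-1)^j(\db\Phi)[g].
\end{equation}
The Bochner--Martinelli--Koppelman operator $\Bc$ is a convolution with first derivatives of the Newtonian kernel. On compactly supported currents it satisfies $\db\Bc+\Bc\db=I$, and it gains one derivative locally in every space $\Fs^s_{pp_1}$.

\subsection{Local estimates}
Keep the notation of Section~\ref{Sec::kernels}. Put $V_0=\frac14V$, and fix $\omega\in C^\infty_c(V_0)$ with $\omega=1$ near $0$. For $g$ supported in $V_0\sm D$ define
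\[
\Kc_ag=\sum_{\del\le\del_0}\bigl(\omega(x)K_{\del,a}\bigr)[g]\quad\text{on }D,
\]
where $\del$ is dyadic. Put $m_q=m$, and $m_a=2$ for $a>q$.

\begin{prop}\label{Prop::est}
If $V$ is small enough, then $\|\Kc_ag\|_{\Fs^t_{rr_1}(D)}\lesssim\|g\|_{\Fs^{s-1}_{p\infty}(\C^n)}$ for $s\in\R$ and admissible $(r,r_1)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $1\le p=r\le\infty$ and $t=s+1/m_a$;
\item $n=2$, $0<p\le r\le\infty$, and \eqref{range} holds.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to matrices.}
Choose a cutoff in $z$ that equals $1$ near $\{\rho\le0\}$ and is supported in $\{\rho<\del\}$. Choose a cutoff in $\zeta$ that equals $1$ near $\ov{V_0}\sm D$ and is supported in $2V_0\cap\{\rho>-\del\}$. Both can be taken with derivatives of order $j$ of size $O(\del^{-j})$. Multiplying $\omega K_{\del,a}$ by them does not change $\Kc_ag$. It produces a form $\widetilde K_\del$ with coefficients in $C_c^\infty(V\times V)$ that still satisfies (ii) and (iii) of Proposition~\ref{Prop::K}. Since $\Gamma_\del\ge|\rho(z)|$, the series $\sum_\del\widetilde K_\del$ converges in $C^\infty(D\times\C^n)$.

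Fix $\del$, and write $\xi_\nu=\xi_{\del\nu}$ and $\Gamma_{\mu\nu}=\Gamma_\del(\xi_\mu,\xi_\nu)$. We consider only indices for which $\supp\chi_\mu$ and $\supp\chi_\nu$ meet $V$. On the support of $\chi_\mu(z)\chi_\nu(\zeta)$ we have $|z-\xi_\mu|+|\zeta-\xi_\nu|\lesssim\del+|\rho(z)|+|\rho(\zeta)|$. As $\Gamma_\del$ is Lipschitz, it follows that
\[
\Gamma_{\mu\nu}+|z-\xi_\mu|+|\zeta-\xi_\nu|\lesssim\Gamma_\del(z,\zeta).
\]
For any $M$ and $N$ we therefore have
\begin{equation}\label{piece}
\bigl|\partial^\alpha\bigl(\chi_\mu(z)\chi_\nu(\zeta)\widetilde K_\del\bigr)\bigr|\lesssim\del^{-2n-|\alpha|}\,\mathbf M_{\mu\nu}\Bigl(1+\frac{|z-\xi_\mu|}\del\Bigr)^{-2M}\Bigl(1+\frac{|\zeta-\xi_\nu|}\del\Bigr)^{-2M}.
\end{equation}
Here
\[
\mathbf M_{\mu\nu}=\frac{\del^{n-a+1}}{1+|\mu_a-\nu_a|}\Bigl(\frac\del{\Gamma_{\mu\nu}}\Bigr)^N\quad\text{if }|\mu_b-\nu_b|\le4\text{ for all }b<a,
\]
and $\mathbf M_{\mu\nu}=0$ otherwise.

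Let $g_{\del\nu}$ be the supremum of $\del^{-2n}|\langle g,\psi\rangle|$ over all $M$-bumps $\psi$ at $(\xi_\nu,\del)$. By Lemma~\ref{Lem::bump}~(i),
\[
\|\del^{1-s+2n/p}g_{\del\nu}\|_{\ell^p}\lesssim\|g\|_{\Fs^{s-1}_{p\infty}}.
\]
By \eqref{piece}, each coefficient of $\chi_\mu\widetilde K_\del[g]$ is $C\sum_\nu\mathbf M_{\mu\nu}g_{\del\nu}$ times an $M$-bump at $(\xi_\mu,\del)$. We apply Lemma~\ref{Lem::bump}~(ii), and use $\ell^p\subset\ell^r$ for the sum over $\del$. It then suffices to prove
\begin{equation}\label{matrix}
\|\mathbf M\|_{\ell^p\to\ell^r}\lesssim\del^{t-s+1+2n(1/p-1/r)}.
\end{equation}

\emph{Step 2. Counting.}
For $L\ge1$ let $I_L$ be the set of $(\mu,\nu)$ with $\mathbf M_{\mu\nu}\ne0$ and $\Gamma_{\mu\nu}\le L\del$. We claim:
\begin{enumerate}[(a)]
\item $|\mu_a-\nu_a|\lesssim L\del^{1/m_a-1}$ on $I_L$;
\item given $\mu$ and $\nu_1,\dots,\nu_a$, there are $O(L^{2n}\del^{a+1-n})$ indices $\nu$ with $(\mu,\nu)\in I_L$, and the same holds with the roles of $\mu$ and $\nu$ exchanged.
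\end{enumerate}
Let $z=\xi_\mu$ and $\zeta=\xi_\nu$. For $a=q$, (a) follows from $|x|^m\le L\del$. For $a>q$ we have $|x'|\lesssim\del$, hence $|x''|\lesssim(L\del)^{1/2}$, and (a) follows again.

For (b), note that $B^\flat_0$ has no linear part. If $V$ is small, then $B^\flat_\zeta(\tilde z-\tilde\zeta)$ has Lipschitz constant at most $\frac1{10}$ in $(z,\zeta)$. The same is true of $A^\flat_\zeta(z'-\zeta')$ when $z'$ and $\zeta'$ are held fixed. Two points $\zeta,\zeta_*$ counted in (b) have $\zeta'=\zeta'_*$, so
\[
|\zeta''-\zeta_*''|\le2(L\del)^{1/2}+\tfrac1{10}|\zeta-\zeta_*|,\qquad|\zeta_n-\zeta_{*n}|\le2L\del+\tfrac1{10}|\zeta-\zeta_*|.
\]
Thus $|\zeta-\zeta_*|\lesssim L\del^{1/2}$, which leaves $O((L\del^{-1/2})^{2(n-1-a)})$ values of $(\nu_{a+1},\dots,\nu_{n-1})$. Once these are fixed, the second inequality leaves $O(L)$ values of $\nu_n$. The argument for fixed $\nu$ is the same. This proves the claim. We also have
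\begin{equation}\label{levels}
\mathbf M_{\mu\nu}\lesssim\sum_{L=1,2,4,\dots}L^{-N}\frac{\del^{n-a+1}}{1+|\mu_a-\nu_a|}\mathbf 1_{I_L}(\mu,\nu).
\end{equation}

\emph{Step 3. Case (i).}
The sum of $(1+|j|)^{-1}$ over $j\in\Z[i]$ with $|j|\le R$ is $O(R)$ for $R\ge1$. For large $N$, Step 2 shows that all row and column sums of $\mathbf M$ are bounded by a constant times
\[
\del^{n-a+1}\,\del^{a+1-n}\,\del^{1/m_a-1}=\del^{1+1/m_a}.
\]
Schur's test gives \eqref{matrix}.

\emph{Step 4. Case (ii).}
Now $a=q=1$. Put $R=CL\del^{1/m-1}$ and $w(j)=(1+|j|)^{-1}\mathbf 1_{|j|\le R}$ on $\Z[i]$. Consider the matrix $w(\mu_1-\nu_1)\mathbf 1_{I_L}(\mu,\nu)$. By (b), each of its blocks with fixed $(\mu_1,\nu_1)$ has $O(L^4)$ nonzero entries in every row and column. Define $b$ by $1/b=1/r+(1-1/p)_+$. We claim that the matrix has $\ell^p\to\ell^r$ norm $O(L^C\|w\|_{\ell^b})$, with $C$ independent of $N$.

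If $p\le1$, then the norm is the supremum of the $\ell^r$ norms of the columns, and the claim follows. If $p>1$, we estimate each block and use Minkowski's inequality. This bounds the norm by $O(L^C)$ times the norm of convolution with $w$ from $\ell^p(\Z[i])$ to $\ell^r(\Z[i])$, and Young's inequality proves the claim.

For $b\ne2$ we have $\|w\|_{\ell^b}\lesssim R^{(2/b-1)_+}=R^{\kappa(p,r)}$. If $b=2$ and $1<p<r<\infty$, then $\kappa(p,r)=0$, and convolution with $w$ is bounded uniformly in $R$ by the discrete Hardy--Littlewood--Sobolev inequality. Summing \eqref{levels} with $N$ large, we obtain in these cases
\[
\|\mathbf M\|_{\ell^p\to\ell^r}\lesssim\del^{2-(1-1/m)\kappa(p,r)}.
\]
This gives \eqref{matrix} for $t\le s+\gamma(p,r)$. The other pairs with $b=2$ are exactly the critical ones. For them there is an extra factor $|\log\del|^{1/2}$, which is absorbed when $t<s+\gamma(p,r)$.
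\end{proof}

\begin{prop}\label{Prop::local}
There are linear operators $\Kc$ and $\Rc$ such that, for every $(0,l+1)$ current $g$ with $l\ge q$ and compact support in $V_0\sm D$,
\[
\Bc g=\db\Kc g-\Kc\db g+\Rc g\quad\text{on }D.
\]
The operator $\Rc$ has a kernel that is smooth on $\C^n\times\C^n$. On $(0,l+1)$ currents, $\Kc$ satisfies the estimates stated for $\Kc_l$ in Proposition~\ref{Prop::est}.
\end{prop}

\begin{proof}
Let $F=\sum_{\del\le\del_0}F_\del$. Away from $0$ it is smooth and rapidly decreasing with all its derivatives. The Fourier transform of each coefficient has the form $\sum_\del\del\,a(\del\,\cdot)$ with $a$ a Schwartz function, so it is a symbol of order $-1$. Hence the convolution operator $Tg=(-1)^{\deg g}(\omega F)[g]$ gains one derivative. By \eqref{dbF}, $\db F$ is $d\ov x$ times the difference of the Dirac mass and $\psi_{\del_0}$. So \eqref{stokes} gives $\db Tg+T\db g=g-\psi_**g$ for some $\psi_*\in C^\infty_c(\C^n)$. Applying $\Bc$, we get
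\begin{equation}\label{BT}
\Bc g=Tg-\db\Bc Tg+\Bc T\db g+\Bc(\psi_**g).
\end{equation}

Only the component of $F$ of degree $l\ge q$ in $d\ov z$ contributes to $Tg$. Put $\Kc_*=\sum_a\Kc_a$. By Proposition~\ref{Prop::K}~(i) and \eqref{stokes},
\[
Tg=\db\Kc_*g-\Kc_*\db g+(-1)^l\sum_{\del,a}(\db\omega\we K_{\del,a})[g]\quad\text{on }D.
\]
On $\supp\db\omega$ we have $\Gamma_\del\ge|x|^m\gtrsim1$. After inserting the cutoffs of Step 1 above, we see that the last sum has a smooth kernel. Together with \eqref{BT}, this proves the identity with $\Kc=\Kc_*-\Bc T$.

By Proposition~\ref{Prop::K}~(ii), only the terms with $a\ge l$ contribute to $\Kc_*g$. The operator $\Bc T$ gains two derivatives. The estimates therefore follow from Proposition~\ref{Prop::est} and \eqref{embed}, since $\gamma(p,p)<1$ and $\gamma(p,r)\le1-4(1/p-1/r)$.
\end{proof}

\subsection{The global formula}

\begin{proof}[Proof of Theorem~\ref{Thm::Cn} (i) and (ii)]
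\emph{Step 1. A parametrix.}
Cover $bD$ by finitely many balls $V_0^j$ as above, with operators $\Kc^j$ and $\Rc^j$. Choose $\theta_j\in C_c^\infty(V_0^j)$ with $\sum\theta_j=1$ in a neighborhood $U$ of $bD$. Multiply the operator $\Ec$ of Proposition~\ref{Prop::Ryc} by a cutoff, so that all extensions are supported in a fixed compact subset of $D\cup U$.

The commutator $G=\db\Ec-\Ec\db$ loses one derivative. It satisfies $\supp Gf\subset U\sm D$ and $\db G=-G\db$. Applying $\db\Bc+\Bc\db=I$ to $\Ec f$, we get on $D$
\[
f=\db\Bc\Ec f+\Bc\Ec\db f+\sum_j\Bc(\theta_jGf).
\]
For forms of degree $l\ge q$, Proposition~\ref{Prop::local} turns this into
\begin{equation}\label{param}
I-\Ac=\db\Hc'+\Hc'\db,
\end{equation}
where
\[
\Hc'f=\Bc\Ec f+\sum_j\Kc^j(\theta_jGf),\qquad\Ac f=\sum_j\bigl(\Rc^j(\theta_jGf)-\Kc^j(\db\theta_j\we Gf)\bigr).
\]
The operator $\Hc'$ satisfies the estimates in (ii); note that $Gf=0$ if $l=n$. The current $\db\theta_j\we Gf$ has degree at least $q+2$, so $\Ac$ gains $\frac12$ derivative in all the spaces in (ii). By \eqref{param}, $\Ac$ commutes with $\db$.

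\emph{Step 2. Inverting $I-\Ac$.}
The operator $\Ac$ is compact on $L^2_{(0,l)}(D)$ for $q\le l\le n$. By the Riesz theory there is $N\ge1$ such that each of these spaces is the direct sum of the finite dimensional kernel and the closed range of $(I-\Ac)^N$. We replace $\Hc'$ by $\Hc'(I-\Ac)^{N-1}$ and $\Ac$ by $I-(I-\Ac)^N$. This preserves \eqref{param} and the estimates, so we may assume that $N=1$.

Let $\Pc$ be the projection onto the kernel along the range. Let $\Mc$ be the inverse of $I-\Ac$ on the range, extended by zero on the kernel. The forms in $\ran\Pc$ are fixed by $\Ac$, so they belong to $C^\infty(\ov D)$. On $L^2$ we have, for every $i\ge1$,
\[
\Pc=\Pc\Ac^i,\qquad\Mc=\sum_{j=0}^{2i-1}\Ac^j(I-\Pc)+\Ac^i\Mc\Ac^i.
\]
For large $i$, the operator $\Ac^i$ maps a given space in (ii) into $L^2$, and $L^2$ into that space. Since $L^2$ is dense in $H^{s,2}$ for $s<0$, these formulas extend $\Pc$ and $\Mc$ consistently to $\Ss'(D)$. The extensions are bounded on all the spaces in (ii), and the algebraic relations between $\Pc$, $\Mc$ and $\Ac$ persist. In particular
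\[
\Ss'_{(0,l)}(D)=\ker(I-\Ac)\oplus\ran(I-\Ac),
\]
and $\Pc$ and $\Mc$ have the same description as on $L^2$. The operator $\db$ respects this decomposition, so it commutes with $\Pc$ and $\Mc$. Thus
\begin{equation}\label{almost}
I-\Pc=\db\Hc'\Mc+\Hc'\Mc\db.
\end{equation}

\emph{Step 3. The finite dimensional part.}
Let $h\in\ran\Pc$ be closed. By H\"ormander's theorem, $h=\db u$ with $u\in L^2$. Forms that are smooth on $\ov D$ are dense in the graph norm of $\db$ (see \cite{Hor65} for both facts). So there are $u_i\in C^\infty(\ov D)$ with $\db u_i\to h$ in $L^2$. By \eqref{almost}, the forms $\Pc\db u_i=\db(u_i-\Hc'\Mc\db u_i)$ lie in the finite dimensional space $\ran\Pc\cap\db C^\infty(\ov D)$. Hence so does their limit $h$. Using \eqref{almost} again, we conclude that every closed form in $C^\infty(\ov D)$ of degree at least $q$ is $\db$ of a form in $C^\infty(\ov D)$.

We now define linear maps $\mathcal J_l$ from the part of $\ran\Pc$ of degree $l$ to $C^\infty_{(0,l-1)}(\ov D)$, by descending induction from $\mathcal J_{n+1}=0$. For $h$ in a basis, let $\mathcal J_lh$ be a smooth solution of $\db\mathcal J_lh=h-\mathcal J_{l+1}\db h$. The right side is closed by the induction hypothesis. By \eqref{almost}, the operators $\Hc=\Hc'\Mc+\mathcal J\Pc$ satisfy (i) and (ii).
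\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::C2} (i)--(iii)]
Take $n=2$ and $q=1$. Let $\Hc'$ and $\Ac$ be the operators of Step 1 above, and denote the final operators of the preceding proof by $\widetilde\Hc_l$. There are no forms of degree $3$. So $\Ac=0$ on $(0,2)$ forms, and $\Ac f=\sum_j\Rc^j(\theta_jGf)$ on $(0,1)$ forms. In particular $\Ac f$ is closed, and $\Ac$ maps every space $\Fs^s_{pp_1}(D)$, including those with $p<1$, continuously into $C^\infty(\ov D)$. Put
\[
\Hc_1=\Hc'+\widetilde\Hc_1\Ac,\qquad\Hc_2=\Bc\Ec.
\]
Then (i) follows from \eqref{param}. The operator $\widetilde\Hc_1$ is continuous on $C^\infty(\ov D)$. Hence (iii) follows from Proposition~\ref{Prop::local}, case (ii) of Proposition~\ref{Prop::est}, and \eqref{embed}. The estimates for $\Hc_1$ in (ii) are special cases of (iii), and those for $\Hc_2$ are clear.

Finally, each $\widetilde\Hc_1\Rc^j$ has a smooth kernel, obtained by applying $\widetilde\Hc_1$ to the kernel of $\Rc^j$ in the variable $z$. The kernels of the operators $\Kc_a$ are smooth on $D\times\C^2$. The kernel of $\Bc T$ is smooth off the diagonal, and it can be cut off near the diagonal of $D\times D$ without affecting its action on $Gf$. So $\Hc_1$ has the form \eqref{H1_form}.
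\end{proof}

\section{Sharpness of the estimates}

We use the following consequence of the open mapping theorem for quasi-Banach spaces. If every closed form $f\in\Fs^s_{pp_1}(D)$ of a given degree has a solution $u\in\Fs^t_{rr_1}(D)$, then $u$ can be chosen with $\|u\|_{\Fs^t_{rr_1}(D)}\lesssim\|f\|_{\Fs^s_{pp_1}(D)}$.

\begin{proof}[Proof of Theorem~\ref{Thm::C2} (iv)]
Suppose that every closed $f\in\Fs^s_{pp_1}(D)$ has a solution in $\Fs^t_{rr_1}(D)$. We show that \eqref{range} holds. Choose a boundary point and a complex curve along which the defining function vanishes to order $m$. After a polynomial automorphism of $\C^2$, which preserves the function spaces, we may assume that $D$ is given near $0$ by \eqref{rho} with $\phi(z_1,0)=O(|z_1|^m)$.

Let $\del$ be small and dyadic. Put $R=c\,\del^{1/m-1}$, with $c>0$ so small that $|\phi(z_1,0)|\le\del$ for $|z_1|\le R\del$. For such $z_1$, the disc $|z_2+4\del|\le\del$ lies in $D$, and the disc $|z_2-4\del|\le\del$ does not meet $\ov D$. Let $\mathbf c=(c_j)$ be a sequence indexed by $j\in\Z[i]$, $|j|\le R/8$. For a large integer $M$ put
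\[
a(y)=\sum_jc_j\eta(y-j),\qquad f=a(z_1/\del)\,(4-z_2/\del)^{-2M}\,d\ov z_1.
\]
This form is smooth and closed on $D$. Its $j$-th term agrees on $D$ with $c_j$ times a bounded multiple of an $M$-bump at $(\xi_{\del,(j,0)},\del)$. By Lemma~\ref{Lem::bump}~(ii) there is therefore a solution $u$ with
\[
\|u\|_{\Fs^t_{rr_1}(D)}\lesssim\del^{-s+4/p}\|\mathbf c\|_{\ell^p}.
\]

Let $\eta_*(w)=\partial_w^{M+1}\eta(w+4)$. Its moments of order at most $M$ vanish, and $c_*=\int\eta_*(w)(4-w)^{-2M}\,dV(w)$ is nonzero by the mean value property. For $|y|<R-1$ put
\[
v(y)=\frac1{c_*\del}\iint u(\del y',\del w)\,\eta(y-y')\,\eta_*(w)\,dV(y')\,dV(w).
\]
Then $\partial v/\partial\ov y=a*\eta$. We apply Lemma~\ref{Lem::bump}~(i), in the case of molecules, to an extension of $u$ and the values of $v$ on each translate of $\Z[i]$. This gives
\begin{equation}\label{test}
\|v\|_{L^r(|y|<R-1)}\lesssim C_\del\|\mathbf c\|_{\ell^p},\qquad C_\del=\del^{t-s-1+4(1/p-1/r)}.
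\end{equation}
Suppose that $\supp(a*\eta)\subset\{|y|\le\frac34\varrho\}$, where $\varrho\le R/2$. Then $\oint_{|y|=\varrho}v\,dy=2i\sum c_j$, and $v$ is holomorphic for $|y|>\frac34\varrho$. The sub-mean value inequality at a point of the circle where $|v|$ is largest gives
\begin{equation}\label{residue}
\|v\|_{L^r(\frac34\varrho<|y|<\frac54\varrho)}\gtrsim\varrho^{2/r-1}\Bigl|\sum c_j\Bigr|.
\end{equation}

We make three choices of $\mathbf c$. First let $\mathbf c$ be the unit mass at $0$, and use \eqref{residue} for all dyadic $\varrho\in[4,R/2]$. The annuli are disjoint, so \eqref{test} gives $C_\del\gtrsim R^{(2/r-1)_+}$, and $C_\del\gtrsim(\log R)^{1/2}$ if $r=2$.

Next let all $c_j=1$ and $\varrho=R/2$. This gives $C_\del\gtrsim R^{1+2/r-2/p}$.

Finally, if $(p,r)=(2,\infty)$, let $c_j=1/\ov j$ for $|j|>2$ and $c_j=0$ otherwise. By the Cauchy--Pompeiu formula and the mean value property, $v(0)$ differs from the mean of $v$ over $|y|=R/2$ by $\pi^{-1}\sum c_j/j\approx\log R$. As $\|\mathbf c\|_{\ell^2}\approx(\log R)^{1/2}$, we get $C_\del\gtrsim(\log R)^{1/2}$.

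Altogether $C_\del\gtrsim R^{\kappa(p,r)}$ for all pairs. For critical pairs $\kappa(p,r)=0$ and $C_\del\to\infty$ as $\del\to0$. Since $R\approx\del^{-(1-1/m)}$, this is \eqref{range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Cn} (iii)]
Use the coordinates of Section~\ref{Sec::kernels} at a point where $\rho=O(|z|^m)$ along a $q$-dimensional complex submanifold $X$. If $m=2$, we may take $X$ to be the $z'$-subspace. If $m>2$, then $T_0X$ lies in the complex tangent space and the Levi form vanishes on it, so it meets the $z''$-subspace only at $0$. In both cases $X$ is a holomorphic graph $z'\mapsto\zeta(z')$ over the $z'$-subspace. Put $\tau=c\,\del^{1/m}$, with $c>0$ so small that $|\rho(\zeta(z'))|\le\del$ for $|z'|\le\tau$.

Let $\theta\ne0$ be a real test function in the unit ball of $\C^q$, and put
\[
f_0=\omega(z)\,\theta(z'/\tau)\,e(S/\del)\,d\ov z_1\we\dots\we d\ov z_q,\qquad S=S\bigl(z-\zeta(z'),Q^\del(\zeta(z'))\bigr).
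\]
The derivatives of order $j$ of $f_0$ are $O(\del^{-j})$, so $\|f_0\|_{\Lambda^s}\lesssim\del^{-s}$. We apply Lemma~\ref{Lem::S} at the points $z\in D\cap\supp\omega$ with $|z'|\le\tau$. It shows that $e(S/\del)$ is holomorphic in $(z'',z_n)$ there, and that $|S|\gtrsim1$ where $\db\omega\neq0$. Hence $\db f_0=O(\del^N)$ in $C^\infty(\ov D)$ for every $N$. The form $f=f_0-\Hc_{q+1}\db f_0$ is closed, and $f-f_0$ is also $O(\del^N)$ in $C^\infty(\ov D)$.

Suppose that all closed $(0,q)$ forms in $\Lambda^s(D)$ have solutions in $\Lambda^t(D)$, where $t>0$. Then $\db u=f$ with $\|u\|_{\Lambda^t(D)}\lesssim\del^{-s}$. For a fixed integer $w\le-2$ and small $\del$, the manifold $X_w=\{\zeta(z')+\del w\nn:|z'|\le\tau\}$ lies in $D$, and $S=\del w$ on it. Let $\varphi=\theta(z'/\tau)\,dz_1\we\dots\we dz_q$. Stokes' theorem, applied to mollifications of the continuous form $u$, gives
\[
c_*\tau^{2q}e(w)+o(\tau^{2q})=\int_{X_w}f\we\varphi=\pm\int_{X_w}u\we\db\varphi,\qquad c_*\ne0.
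\]
The sequence $(e(w))_{w\le-2}$ tends to zero and $e(-2)\ne0$, so it is not a polynomial sequence. Hence one of its finite differences of some order greater than $t$ is nonzero. The same difference of $u$, taken with step $\del\nn$, is $O(\del^t\|u\|_{\Lambda^t})$. We conclude that $\tau^{2q}\lesssim\tau^{2q-1}\del^{t-s}$. Letting $\del\to0$ gives $t\le s+1/m$.
\end{proof}

\end{document}
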